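\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\iid}{i.i.d.\@\xspace}
\newcommand{\bcs}{\texttt{BCS-Detector}\xspace}

\title{Analyzing backward confidence sequences via double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Shekhar and Ramdas on sequential
changepoint detection with backward confidence sequences. Each half of the
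theorem comes down to one displayed line. For false alarms, we compare the alarm
time with an independent copy of itself. For the detection delay, we note that
the alarm falls in at most $u$ of the windows of length $u$. The proof uses no
auxiliary lemma, splits no data into blocks, and evaluates no series. It gives an
average run length of at least $1/(2\alpha)-1/2$, and a delay bound that is one
third of the original and holds for all $\alpha\in(0,1)$. When the backward
sequences come from running one fixed construction on reversed data, a similar
count raises the run length guarantee to $1/\alpha-1$.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:introduction}

We consider sequential changepoint detection (SCD) when neither the old nor the
new distribution is known. Let $\{P_\theta\}_{\theta\in\Theta}$ be a family of
distributions, and let $d$ be a metric (or pseudometric) on $\Theta$. The
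observations $X_1,X_2,\ldots$ are independent, with law $P_{\theta_0}$ up to a
time $T\in\{1,2,\ldots\}\cup\{\infty\}$ and law $P_{\theta_1}$ afterwards, where
$\theta_1\neq\theta_0$. We write $\prob_T$ and $\expec_T$ for probability and
expectation in this model, and set $\mc{F}_n=\sigma(X_1,\ldots,X_n)$.

A detector is a stopping time $\tau$, and two quantities describe its
performance. The \emph{average run length} (ARL), $\expec_\infty[\tau]$, should be
large. The \emph{detection delay}, which is the mean of $(\tau-T)^+$ when
$T<\infty$, should be small.

Classical detectors are built from likelihood ratios
\citep{page1954,lorden1971}. \citet{sr2023a} showed that confidence sequences
(CSs) can be used instead. Their \bcs raises an alarm when a CS running forwards
from the first observation contradicts one running backwards from the latest.
Their main theorem (Theorem~13 of the arXiv version) states that, with
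level-$(1-\alpha)$ CSs,
\begin{equation}
\label{eq:original}
\expec_\infty[\tau]\ \geq\ \frac{1}{2\alpha}-\frac32,
\qquad\text{and, for $\alpha<\tfrac12$,}\qquad
\expec_T\big[(\tau-T)^+\mid\mc{E}\big]\ \leq\ \frac{3u_0}{1-\alpha}.
\end{equation}
Here $\mc{E}$ is the event that the forward CS covers $\theta_0$ before the
change, and $u_0$ is the number of post-change observations needed to separate
the two confidence sets. Their argument bounds the tails of $\tau$ explicitly and
then sums the bounds. We show that the computation can be skipped, since each of
the two expectations satisfies a linear inequality that can be read off directly.
The complete proof is the two paragraphs of Appendix~\ref{app:main}.

\section{Preliminaries}
\label{sec:preliminaries}

The objects we need are CSs, which go back to \citet{darling1967}, and their
backward versions, due to \citet{sr2023a}. Fix $\alpha\in(0,1)$. As in the latter
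paper, the CSs are nested, and events defined through them are taken to be
measurable.

\begin{definition}[\texttt{Forward and backward CSs}]
\label{def:cs}
A \emph{forward CS} is a sequence $C_1\supset C_2\supset\cdots$ of subsets of
$\Theta$, with $C_t$ determined by $X_1,\ldots,X_t$. A \emph{backward CS} for
round $n$ is a sequence $B^{(n)}_1\subset\cdots\subset B^{(n)}_n$, with
$B^{(n)}_t$ determined by $X_t,\ldots,X_n$. In both cases we require that, for
\iid data from any $P_\theta$, all the sets of the sequence contain $\theta$ with
probability at least $1-\alpha$.
\end{definition}

We also need to control the size of these sets. Let $D(\theta,r)$ denote the
closed ball with center $\theta$ and radius $r$.

\begin{definition}[\texttt{Width}]
\label{def:width}
The CSs have \emph{width} $w$ if, for \iid data from any $P_\theta$, each forward
or backward set $S$ built from $t$ observations satisfies, almost surely,
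\[
\theta\in S\quad\Longrightarrow\quad S\subset D\big(\theta,w(t,\theta,\alpha)\big).
\]
\end{definition}

\begin{remark}
\label{rem:width}
\citet[Definition~5]{sr2023a} ask for this inclusion whether or not $\theta\in S$,
while \citet{sr2023b} bound the diameter of $S$. Either condition implies
Definition~\ref{def:width}, so our results apply under both.
\end{remark}

\noindent\textbf{Related Work.}
The proof in \citet{sr2023a} is the closest to ours. For the delay, it cuts the
post-change data into disjoint blocks and uses their joint independence to bound
the probability of $i$ failed blocks by $\alpha^i$. It then regroups the tail sum
by blocks, sums a geometric series, and chooses a cutoff. \citet{sr2023b} use the
same steps for a detector that restarts forward CSs. Blocking is also the textbook
way to show that a waiting time has finite mean
\citep[\S10.11 and Exercise~E10.5]{williams1991}, and with careful summation it
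too yields the constant $1/(1-\alpha)$. We use overlapping windows instead.
Summing over all starting times is an old idea, familiar from the proof of Wald's
identity, and the resulting waiting time inequality may well be folklore.

For the ARL, \citet{sr2023a} follow a union bound with a truncated arithmetic
series. \citet[Proposition~1]{nguyen2026} sum the same kind of series for
$p$-value charts, and their calculation, applied to $\tau+1$, gives the constant
that we obtain. We keep the union bound and replace the series by a comparison
with an independent copy. This is a standard decoupling device
\citep{delapena1999}; see \citet{brown2012} for related universal lower bounds on
crossing times.

An ARL of $1/\alpha$ is known for repeated forward tests \citep{lorden1971},
e-detectors \citep{shin2022}, and restarted forward CSs \citep{sr2023b}. More
recently, \citet{saha2026} constructed e-detectors for unknown pre- and
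post-change laws. These results concern other stopping rules, and our proofs do
not rely on them.

\medskip
\noindent\textbf{Our Contributions.}
In Section~\ref{sec:warmup}, we illustrate the counting argument on a two-point
example. In Section~\ref{sec:main}, we state Theorem~\ref{thm:main}, which
contains \eqref{eq:original} and whose proof is the main contribution of this
paper. Finally, in Section~\ref{sec:reversal}, we show that a similar count nearly
doubles the ARL guarantee for the usual construction of backward CSs.

\section{Warmup: windows of length one}
\label{sec:warmup}

We begin with a case in which a single observation can reveal the change.

\begin{example}
\label{ex:warmup}
Let $\Theta=\{0,1\}$ with $d(0,1)=1$, let $P_0$ be the point mass at $0$, and let
$P_1=\mathrm{Bernoulli}(1-\alpha)$. The sets $C_t=\{X_1\}$ and
$B^{(n)}_t=\{X_n\}$ form CSs of width zero. They first disagree at the first time
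$\tau>T$ with $X_\tau=1$. Hence, for $T<\infty$,
\[
(1-\alpha)\,\prob_T(\tau>n)=\prob_T(\tau=n+1)\qquad\text{for all } n\geq T.
\]
Summed over $n\geq T$, the left side becomes $(1-\alpha)\expec_T[\tau-T]$ and the
right side becomes $1$.
\end{example}

We found the mean delay without finding the distribution of $\tau$. In general,
detection takes a window of $u$ observations, and $\{\tau=n+1\}$ is replaced by
$\{n<\tau\leq n+u\}$. These events overlap, but at most $u$ of them occur
together, so their probabilities sum to at most $u$.

\section{Change detection via double counting}
\label{sec:main}

We now recall the detector of \citet{sr2023a}. No relation between the backward
CSs of different rounds is assumed.

\begin{definition}[\bcs]
\label{def:detector}
Given a forward CS and a backward CS for each round, let
$\tau:=\inf\{n\geq1: C_n\cap B^{(n)}_1=\emptyset\}$, with $\inf\emptyset=\infty$.
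\end{definition}

\begin{theorem}
\label{thm:main}
Let $\alpha\in(0,1)$, and suppose that the CSs have width $w$.

\noindent\textbf{(i)} If $T=\infty$, then
$\expec_\infty[\tau]\geq\frac{1}{2\alpha}-\frac12$.

\noindent\textbf{(ii)} If $T<\infty$, let $\mc{E}\in\mc{F}_T$ be any event of
positive probability on which
$C_T\subset D(\theta_0,w(T,\theta_0,\alpha))$ almost surely. Then
\[
\expec_T\big[(\tau-T)^+\mid\mc{E}\big]\leq\frac{u_0}{1-\alpha},
\quad\text{where}\quad
u_0:=\inf\{t\geq1: w(t,\theta_1,\alpha)+w(T,\theta_0,\alpha)<d(\theta_0,\theta_1)\}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:main}. Example~\ref{ex:warmup} attains equality
in (ii), with $u_0=1$. When $\theta_0$ is known, the same proof bounds the delay
given any pre-change history.

\begin{corollary}
\label{cor:known}
Suppose that $\theta_0$ is known and that we take $C_t=\{\theta_0\}$ for all $t$.
Let $t_0:=\inf\{t\geq1:w(t,\theta_1,\alpha)<d(\theta_0,\theta_1)\}$. Then
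$\expec_T[(\tau-T)^+\mid\mc{F}_T]\leq t_0/(1-\alpha)$ almost surely, for every
$T<\infty$.
\end{corollary}

\begin{remark}[\texttt{Recovering the original theorem}]
\label{rem:recover}
\citet{sr2023a} condition on $\{\theta_0\in C_t\text{ for all }t<T\}$ in their
statement, and on $\{\theta_0\in C_t\text{ for all }t\leq T\}$ in their proof.
Both events lie in $\mc{F}_T$ and have probability at least $1-\alpha$. Under
their definition of width, the inclusion required in (ii) always holds. Thus
Theorem~\ref{thm:main} implies \eqref{eq:original} for either event.

Under the weaker Definition~\ref{def:width}, the second event still qualifies, but
the first need not. For instance, take the sets of Example~\ref{ex:warmup} with
$P_0=\mathrm{Bernoulli}(\alpha)$, with $P_1$ the point mass at $1$, and with $T=1$.
The first event is then certain, and $\tau=\infty$ with probability $\alpha$.
\end{remark}

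\begin{remark}[\texttt{Comparison of the proofs}]
\label{rem:comparison}
Two observations are shared with the original proof: a false alarm requires some
CS to miscover, and small sets around $\theta_0$ and $\theta_1$ are disjoint. The
simplification is in the steps from these observations to the expectations.
Part (i) needs no truncation at $1/\alpha$, and so no attention to whether
$1/\alpha$ is an integer. Part (ii) only compares one window with its own past. It
involves no product over blocks or induction, no regrouping of terms, and no
cutoff, and it does not require knowing in advance that $\tau$ is finite.
\end{remark}

\section{Backward CSs obtained by time reversal}
\label{sec:reversal}

The result of this section is an addition, and is not used in proving
Theorem~\ref{thm:main}. In practice, every backward CS is obtained by applying the
same construction to the reversed data. That is, there are maps $\mc{C}_\ell$ such
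that $\{\mc{C}_\ell(X_1,\ldots,X_\ell):\ell\geq1\}$ is a forward CS and
\begin{equation}
\label{eq:reversal}
B^{(n)}_{n-\ell+1}=\mc{C}_\ell(X_n,X_{n-1},\ldots,X_{n-\ell+1})
\qquad\text{for all } 1\leq\ell\leq n.
\end{equation}

\begin{proposition}
\label{prop:reversal}
If \eqref{eq:reversal} holds, then $\expec_\infty[\tau]\geq 1/\alpha-1$.
\end{proposition}

The proof is in Appendix~\ref{app:reversal}. This is a backward analogue of the
bound of \citet{lorden1971}. It shows that, for \iid data and under
\eqref{eq:reversal}, the \bcs comes within one observation of the ARL guarantee
of \citet{sr2023b}.

\begin{remark}[\texttt{Tightness}]
\label{rem:tight}
Let $\Theta=\{\theta_0\}$, let the data be uniform on $(0,1]$, and let
$1/\alpha\geq2$ be an integer. In the two examples below, every set equals
$\Theta$ unless we declare it empty.

First, let $B^{(n)}_1$ be empty when $(n-1)\alpha<X_1\leq n\alpha$. Then $\tau$ is
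uniform on $\{1,\ldots,1/\alpha\}$, with mean $1/(2\alpha)+1/2$. So the factor $2$
in Theorem~\ref{thm:main}(i) cannot be removed for general backward CSs.

Second, let every $C_t$ be empty when $X_1>1-\alpha$, and let every $B^{(n)}_t$ be
empty when $X_n\leq\alpha$. Then \eqref{eq:reversal} holds and
$\expec_\infty[\tau]=1+(1-2\alpha)/\alpha=1/\alpha-1$. So
Proposition~\ref{prop:reversal} is exact.
\end{remark}

\section{Conclusion}
\label{sec:conclusion}

We derived both guarantees of the \bcs from linear inequalities for the
expectations themselves, with better constants than in the original theorem. Two
questions remain. \textbf{(i)} The second example in Remark~\ref{rem:tight} uses
different constructions in the two directions. Does the ARL reach $1/\alpha$ when
they are the same? \textbf{(ii)} Proposition~\ref{prop:reversal} uses independence
between a window and its past. Which forms of dependence still allow an ARL close
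to $1/\alpha$?

\appendix

\section{Proof of Theorem~\ref{thm:main}}
\label{app:main}

\noindent\textbf{Proof of the ARL bound.}
We may assume $\expec_\infty[\tau]<\infty$. An alarm by time $n$ requires the
forward CS or one of the first $n$ backward CSs to exclude $\theta_0$, so
$\prob_\infty(\tau\leq n)\leq\alpha(n+1)$ for all $n\geq0$. Let $\tau'$ be an
independent copy of $\tau$. Conditioning on $\tau$ in the first term below, and on
$\tau'$ in the second, gives
\[
1=\prob_\infty(\tau'\leq\tau)+\prob_\infty(\tau\leq\tau'-1)
\leq\alpha\,\expec_\infty[\tau+1]+\alpha\,\expec_\infty[\tau']
=\alpha\big(2\,\expec_\infty[\tau]+1\big).
\]
This is (i). \qed

\bigskip
\noindent\textbf{Proof of the delay bound.}
We may assume that $u:=u_0$ is finite. The balls
$D_0:=D(\theta_0,w(T,\theta_0,\alpha))$ and $D_1:=D(\theta_1,w(u,\theta_1,\alpha))$
are disjoint by the triangle inequality. For $n\geq T$, the set $B^{(n+u)}_{n+1}$
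is built from the $u$ post-change observations $X_{n+1},\ldots,X_{n+u}$. Hence the
event $G_n$ that it contains $\theta_1$ has probability at least $1-\alpha$ and is
independent of $\mc{F}_n$, which contains $\mc{E}$ and $\{\tau>n\}$. On
$\mc{E}\cap G_n$ we have, almost surely, $C_{n+u}\subset C_T\subset D_0$ and
$B^{(n+u)}_1\subset B^{(n+u)}_{n+1}\subset D_1$, so $\tau\leq n+u$. Therefore
\[
(1-\alpha)\,\expec_T\big[(\tau-T)^+\mid\mc{E}\big]
=\sum_{n\geq T}(1-\alpha)\,\prob_T(\tau>n\mid\mc{E})
\leq\sum_{n\geq T}\prob_T(n<\tau\leq n+u\mid\mc{E})
\leq u,
\]
where the last step holds because $\tau$ lies in at most $u$ of the intervals
$(n,n+u]$. This is (ii). \qed

\section{Proofs of Corollary~\ref{cor:known} and Proposition~\ref{prop:reversal}}
\label{app:reversal}

\noindent\textbf{Proof of Corollary~\ref{cor:known}.}
Run the proof of the delay bound with $u=t_0$ and $D_0=\{\theta_0\}$. It applies
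to every $\mc{E}\in\mc{F}_T$ of positive probability, which gives the bound on the
conditional expectation. \qed

\bigskip
\noindent\textbf{Proof of Proposition~\ref{prop:reversal}.}
We may assume that $\tau$ is almost surely finite. Let $p_\ell$ be the probability
under $\prob_\infty$ that the CS $\{\mc{C}_j(X_1,\ldots,X_j):j\geq1\}$ first
excludes $\theta_0$ at step $\ell$, so that $\sum_{\ell\geq1}p_\ell\leq\alpha$.
For $k\geq0$ and $\ell\geq1$, let $H_{k,\ell}$ be the event that the same
construction, run on $X_{k+\ell},X_{k+\ell-1},\ldots,X_{k+1}$, first excludes
$\theta_0$ at step $\ell$. Since the data are \iid, $H_{k,\ell}$ has probability
$p_\ell$ and is independent of $\{\tau>k\}$.

With probability at least $1-\alpha$, the forward CS always contains $\theta_0$,
and then $\theta_0\notin B^{(\tau)}_1$. In that case, by \eqref{eq:reversal}, some
$H_{k,\ell}$ with $k+\ell=\tau$ occurs, and for this $k$ we have $\tau>k$. Thus
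\[
1-\alpha\leq\sum_{k\geq0}\sum_{\ell\geq1}\prob_\infty(\tau>k)\,p_\ell
\leq\alpha\,\expec_\infty[\tau],
\]
as claimed. \qed

\end{document}
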